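\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand\jd[4]{\{#1\}\;#2\sim#3\;\{#4\}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\newcommand\ip[2]{\langle#1|#2\rangle}
\newcommand\proj[1]{\mathsf{proj}(#1)}
\newcommand\den[1]{\llbracket#1\rrbracket}
\newcommand\dn[1]{{\downarrow_{#1}}}
\newcommand\dns[1]{{\downarrow^*_{#1}}}
\newcommand\id{\mathsf{id}}
\newcommand\true{\mathsf{true}}
\newcommand\false{\mathsf{false}}
\newcommand\Sep{\mathsf{Sep}}
\newcommand\CSep{\overline{\mathsf{Sep}}}
\newcommand\All{\mathsf{All}}
\newcommand\pre{\mathsf{pre}}
\newcommand\SKIP{\mathbf{skip}}
\newcommand\abort{\mathbf{abort}}
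\newcommand\ifte[2]{\mathbf{if}\ M[\mathbf X]\ \mathbf{then}\ #1\ \mathbf{else}\ #2}
\newcommand\while[1]{\mathbf{while}\ M[\mathbf X]\ \mathbf{do}\ #1}
\newcommand\Xall{\mathbf X^{\mathbf{all}}}
\newcommand\xx{\mathbf x}
\newcommand\yy{\mathbf y}
\newcommand\zz{\mathbf z}
\newcommand\W{\mathcal W}
\newcommand\PiTwo{\boldsymbol\Pi^1_2}
\newcommand\SigTwo{\boldsymbol\Sigma^1_2}

\title{Completeness of Quantum Relational Hoare Logic\\ with Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sound and complete proof system for the quantum relational Hoare logic with expectations of (Li and Unruh, ICALP 2021). It covers all programs, terminating or not, on Hilbert spaces of any dimension. One of its rules asks for a witness for every input. We show that this cannot be avoided: validity is $\PiTwo$-complete, even for two fixed loop-free programs. We also settle the open question about the frame rule, which turns out to be sound only for frames that are multiples of the identity.
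\end{abstract}

\section{Introduction}

A relational Hoare logic compares the runs of two programs. For quantum programs, the comparison is made by a coupling, that is, a joint state whose marginals are the two outputs. Unruh's qRHL \cite{qrhl} asks for a separable coupling supported in a given subspace. Li and Unruh \cite{LU} made this quantitative. In their logic, expectation-qRHL, the judgment $\jd AcdB$ says that every separable input $\rho$ has a separable coupling $\sigma$ of the outputs with $\tr A\rho\le\tr B\sigma$. Nontermination is recorded by an extra state $\ket\bot$, and variables may have arbitrary types. Their main result is the soundness of a set of rules for these judgments.

Completeness is known only for other logics. Barthe, Gao, Wang and Zhou \cite{qotl} obtained it in finite dimension from optimal transport duality. Barthe et al.\ \cite{inf} extended it to countable dimension and unbounded assertions. Both results allow entangled couplings, and both assume that the programs terminate with probability one.

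In this work, we remove both restrictions, and we determine what a complete system for expectation-qRHL must look like.
\begin{itemize}
\item We give rules that derive exactly the valid judgments of \cite{LU}, for all programs and all variable types (Theorem~\ref{thm:complete}). This includes their total, partial and semipartial judgments. The same rules are complete when couplings range over the closure of the separable states, or over all states. In those two cases, and in finite dimension, a plain duality rule suffices, and assertions may be unbounded (Corollary~\ref{cor:unbounded}).
\item One would like the plain duality rule to work for the semantics of \cite{LU} in every dimension. It does not: it is unsound there. More strongly, validity is $\PiTwo$-complete (Theorem~\ref{thm:hard}). Hence no system whose rules have countably many premises and Borel side conditions is sound and complete, and neither is any purely universal duality criterion. This also answers a question in \cite[Section~2]{LU}: the two usual notions of separability do not validate the same rules.
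\item Li and Unruh \cite[Appendix~A]{LU} ask whether $\jd AcdB$ implies $\jd{A\otimes C}cd{B\otimes C}$ when $C$ concerns other variables. This rule is sound if and only if $C$ is a multiple of the identity (Theorem~\ref{thm:frame}).
\end{itemize}

\paragraph{Related work.}
The idea of reducing a judgment by duality to postconditions $Y_1\otimes\id+\id\otimes Y_2$ is due to \cite{qotl}, who build on the probabilistic logic of \cite{erhl} and the quantum Strassen theorem of \cite{strassen}. For duality in infinite dimension see also \cite{FGZ,STT,inf}. Transport over separable couplings is studied in \cite{TP,miller}. Our loop rule combines the invariants of \cite{ying,LU}, the ranking assertions of \cite{FY}, and the idea of McIver and Morgan \cite{MM} to bound an invariant by the termination probability. Holevo, Shirokov and Werner \cite{HSW} found limits of separable states that are not countable mixtures of product states. Their averaging over a circle of phases is the starting point of our hardness proof. Appendix~\ref{app} compares our results with those of Barthe et al.

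\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:logic} defines the logic and proves the facts about couplings that we need. Section~\ref{sec:rules} describes the rules. Sections~\ref{sec:sound} and~\ref{sec:complete} prove soundness and completeness. Section~\ref{sec:hard} shows that witnesses are necessary, and Section~\ref{sec:frame} treats the frame rule.

\section{Preliminaries: Memories, Couplings, and Programs}\label{sec:prelim}

\paragraph{Memories.}
Fix a set $\Xall$ of variables with arbitrary types. Let $H=\ell^2[\Xall]$ be the Hilbert space spanned by their assignments, and let $H^\bot=H\oplus\mathbb C\ket\bot$. Operators on $H$ or $H\otimes H$ are extended by zero. We write $\proj\psi=\psi\psi^*$, $P_\bot=\proj{\ket\bot}$, and
\[
\mathcal E_\bot(\rho)=P_\bot\rho P_\bot+(\id-P_\bot)\rho(\id-P_\bot).
\]
An operator on $H^\bot$, or on $H^\bot\otimes H^\bot$, is \emph{block diagonal} if it is fixed by $\mathcal E_\bot$, or by $\mathcal E_\bot\otimes\mathcal E_\bot$, respectively. A \emph{state} is a positive block diagonal trace-class operator. It is \emph{normalized} if its trace is $1$. Limits of states are taken in the trace norm $\|\cdot\|_1$.

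\paragraph{Couplings.}
A state $\sigma$ on $H^\bot\otimes H^\bot$ is a \emph{coupling} of its left marginal $\tr_2\sigma$ and its right marginal $\tr_1\sigma$. The letter $K$ denotes one of three classes of such states:
\begin{itemize}
\item $\Sep$, the countable sums of product states (the class used in \cite{LU});
\item $\CSep$, the closure of $\Sep$ (the separable states of \cite{HSW});
\item $\All$, the class of all states.
\end{itemize}
Each class contains the product states. Each is preserved by convergent sums, by nonnegative scalars, by swapping the two memories, and by completely positive maps on one memory that send states to states. The classes $\CSep$ and $\All$ are closed. By Carath\'eodory's theorem, so is $\Sep$ when $\dim H<\infty$.

\paragraph{Expectations.}
An \emph{expectation} is a bounded Hermitian block diagonal operator on $H^\bot\otimes H^\bot$. We write $A\le_KB$ if $\tr A\rho\le\tr B\rho$ for all $\rho\in K$, and $\le$ for the Loewner order. An expectation is \emph{split} if it has the form $Y=Y_1\otimes\id+\id\otimes Y_2$ with $Y_1,Y_2$ bounded, Hermitian and block diagonal. Such a $Y$ takes the same value
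\[
Y(\rho_1,\rho_2):=\tr Y_1\rho_1+\tr Y_2\rho_2
\]
on all couplings of $\rho_1,\rho_2$. For an expectation $B$, put $B_\bot=(\bra\bot\otimes\id)B(\ket\bot\otimes\id)$.

\paragraph{Programs.}
We use the language of \cite{LU}. The \emph{atomic} programs are $\SKIP$, $\abort$, the initialization $\mathbf X\leftarrow\psi$, and $\mathbf{apply}\ U\ \mathbf{to}\ \mathbf X$ for an isometry $U$. The compound programs are $c;d$, $\ifte cd$, and $\while c$, where $M=\{M_\true,M_\false\}$ is a measurement. Sequencing is associative, with neutral element $\SKIP$. We abbreviate by $\mathbf{measure}\ \yy$ the conditional that measures a qubit $\yy$ in the computational basis and has two $\SKIP$ branches.

Put $M_\bot=P_\bot$ and $\dn t(\rho)=M_t\rho M_t^*$ for $t\in\{\true,\false,\bot\}$. On pairs of memories, $\dn t$ and its dual $\dns t$ act on the left one. A program $c$ has its usual denotation $\den c$, a completely positive trace-nonincreasing map over $H$. In particular,
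\[
\den\abort=0,\qquad \den{\while c}=\sum_{k\ge0}\dn\false(\den c\dn\true)^k .
\]
The trace-preserving version, written $\den c^\bot$ in \cite{LU}, is
\[
\hat c(\rho)=\den c(\rho_H)+\bigl(\tr\rho-\tr\den c(\rho_H)\bigr)P_\bot ,
\]
where $\rho_H$ is the block of $\rho$ on $H$. For $i=\ifte{c_\true}{c_\false}$ and $w=\while c$ we have
\begin{equation}\label{eq:unfold}
\widehat{c;d}=\hat d\hat c,\qquad
\hat\imath=\hat c_\true\dn\true+\hat c_\false\dn\false+\dn\bot,\qquad
\hat w=\hat w\hat c\dn\true+\dn\false+\dn\bot .
\end{equation}
Indeed, in each equation the two sides preserve the trace and produce states with the same block on $H$.

\section{qRHL with expectations}\label{sec:logic}

\paragraph{Defining the logic.}
The \emph{outputs} of $c,d$ on input $\rho$ are $\hat c(\tr_2\rho)$ and $\hat d(\tr_1\rho)$.

\begin{definition}\label{def}
The judgment $\jd AcdB$ is \emph{$K$-valid} if for every $\rho\in K$ the outputs have a coupling $\sigma\in K$ with $\tr A\rho\le\tr B\sigma$.
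\end{definition}

For $K=\Sep$ this is the generic judgment of \cite{LU}, up to two conventions. First, our states are block diagonal. This loses nothing: applying $\mathcal E_\bot\otimes\mathcal E_\bot$ to $\rho$ and to $\sigma$ preserves separability, the outputs, the marginals of $\sigma$, and both values. Second, we do not require expectations to be positive. This adds nothing, because adding $r\cdot\id$ to both $A$ and $B$ does not affect validity.

\paragraph{Partial/total correctness.}
Let $A,B$ be positive operators on $H\otimes H$. \emph{Total} correctness is Definition~\ref{def} for their extensions by zero. \emph{Semipartial} correctness adds $P_\bot\otimes P_\bot$ to both, and \emph{partial} correctness adds the projector onto $(H\otimes H)^\perp$. Thus a complete system for Definition~\ref{def} is complete for all three notions.

\paragraph{Duality.}
The first lemma is standard. The second is a Kantorovich-type duality relative to a convex set of couplings.

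\begin{lemma}\label{lem:compact}
If both marginals of a sequence of normalized states $\sigma_m$ converge, then $(\sigma_m)$ has a convergent subsequence.
\end{lemma}
\begin{proof}
Given $\delta>0$, there are finite-rank projectors $P_1,P_2$ that carry weight at least $1-\delta$ of all left and all right marginals, respectively. For $P=P_1\otimes P_2$ we get $\tr(\id-P)\sigma_m\le2\delta$, hence $\|\sigma_m-P\sigma_mP\|_1\le2\sqrt{2\delta}$. So the sequence is totally bounded.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\W$ be a nonempty closed convex set of normalized states on $H^\bot\otimes H^\bot$. Let $B$ be an expectation, $\rho_1,\rho_2$ normalized states, and $a\in\mathbb R$. Suppose that for all split $Y$,
\begin{equation}\label{eq:dual}
a\le Y(\rho_1,\rho_2)+\sup_{\sigma\in\W}\tr(B-Y)\sigma .
\end{equation}
Then $\W$ contains a coupling $\sigma$ of $\rho_1,\rho_2$ with $a\le\tr B\sigma$.
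\end{lemma}
\begin{proof}
Let $\mathcal T$ be the real Banach space of Hermitian block diagonal trace-class operators on $H^\bot$. Its dual consists of the bounded Hermitian block diagonal operators. The set
\[
G=\{(\tr_2\sigma,\tr_1\sigma,t):\sigma\in\W,\ t\le\tr B\sigma\}\subseteq\mathcal T\times\mathcal T\times\mathbb R
\]
is convex, and it is closed by Lemma~\ref{lem:compact}. Suppose that $(\rho_1,\rho_2,a)\notin G$. By the Hahn--Banach theorem, there are a split $Y$, a real $\mu$, and $\delta>0$ with
\[
\mu t-\tr Y\sigma+\delta\le\mu a-Y(\rho_1,\rho_2)\qquad(\sigma\in\W,\ t\le\tr B\sigma).
\]
Letting $t\to-\infty$ shows $\mu\ge0$. Now take $t=\tr B\sigma$. These values are bounded, so we may increase $\mu$ slightly if we halve $\delta$. Then $\mu>0$, and $Y/\mu$ violates \eqref{eq:dual}.
\end{proof}

\paragraph{Two notions of separability.}
The classes $\Sep$ and $\CSep$ differ only in whether an optimal coupling exists.

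\begin{lemma}\label{lem:eps}
$\jd AcdB$ is $\CSep$-valid iff $\jd Acd{B+\varepsilon\cdot\id}$ is $\Sep$-valid for all $\varepsilon>0$.
\end{lemma}
\begin{proof}
For the ``only if'' part, we approximate a normalized $\sigma\in\CSep$ by elements of $\Sep$ with the same marginals. The state $\sigma$ is a limit of a sequence of finite mixtures of product states, and these all live on a product of two subspaces of countable dimension. On such spaces, every normalized state in the closed convex hull of the product states equals $\int\alpha\otimes\beta\,d\mu(\alpha,\beta)$ for a Borel probability measure $\mu$ on pairs of density operators \cite[Lemma~1 and Eq.~(2)]{HSW}. Partition the pairs into countably many Borel cells of diameter at most $\delta$ in each coordinate. On each cell of positive measure, replace $\alpha$ and $\beta$ by their averages over the cell. Then apply $\mathcal E_\bot\otimes\mathcal E_\bot$. The result lies in $\Sep$, has the marginals of $\sigma$, and is within $2\delta$ of $\sigma$.

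For the ``if'' part, let $\rho\in\CSep$ be the limit of normalized $\rho_m\in\Sep$. Choose output couplings $\sigma_m\in\Sep$ with $\tr A\rho_m\le\tr B\sigma_m+1/m$. By Lemma~\ref{lem:compact}, a subsequence converges, and its limit is the required coupling for $\rho$.
\end{proof}

\section{Description of the rules}\label{sec:rules}

\begin{figure}[t]
\begin{mathpar}
\inferrule[Seq]{\jd A{c_1}{d_1}B\\ \jd B{c_2}{d_2}C}{\jd A{c_1;c_2}{d_1;d_2}C}

\inferrule[Sym]{\jd AcdB}{\jd{SAS}dc{SBS}}

\inferrule[Conseq]{A'\le_KA\\ \jd AcdB\\ B\le_KB'}{\jd{A'}cd{B'}}

\inferrule[Atom1]{c\text{ atomic}}{\jd{\pre(c,B)}c\SKIP B}

\inferrule[If1]{\jd{A_t}{c_t}dB\ \text{ for }t\in\{\true,\false,\bot\}}
{\jd{\textstyle\sum_t\dns t(A_t)}{\ifte{c_\true}{c_\false}}dB}

\inferrule[While1]{\jd Ac\SKIP J\\ J\le\id\otimes B_\bot+R_0\otimes\id\\ R_n\to0\\\\
\jd{-R_{n+1}\otimes\id}{\ifte c\abort}\SKIP{-R_n\otimes\id}\ \text{ for all }n\ge0}
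{\jd J{\while c}\SKIP B}

\inferrule[Dual]{\jd AcdY\ \text{ for all split }Y\text{ with }B\le_KY}{\jd AcdB}

\inferrule[Witness]{\jd{A_Y}cdY\ \text{ for all split }Y\\ \text{condition }\eqref{eq:wit}}{\jd AcdB}
\end{mathpar}
\caption{The rules. $S$ swaps the two memories, and $\pre(c,B)=(\hat c^*\otimes\id)(B)$. In \textsc{If1}, $c_\bot=\SKIP$. In \textsc{While1}, $J=\dns\true(A)+\dns\false(B)+\dns\bot(B)$, the $R_n$ are positive operators on $H$, and $R_n\to0$ means $\tr R_n\alpha\to0$ for every state $\alpha$.}
\label{fig}
\end{figure}

Figure~\ref{fig} lists the rules. We call all of them except \textsc{Dual} and \textsc{Witness} the \emph{basic rules}. No side condition refers to the denotation of a program, and none assumes termination. As usual, completeness is relative to the truth of statements about expectations.

\begin{theorem}\label{thm:complete}
Let $\Xall$ be arbitrary and $K\in\{\Sep,\CSep,\All\}$. A judgment is $K$-valid iff it is derivable from the basic rules and \textsc{Witness}. If $K$ is closed, the same holds with \textsc{Dual} in place of \textsc{Witness}.
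\end{theorem}

\subsection{Structural rules}
\textsc{Seq} and \textsc{Sym} are taken from \cite{LU}. In \textsc{Conseq} we replace the Loewner order by $\le_K$. This is needed, since $A\le_KB$ already makes $\jd A\SKIP\SKIP B$ valid.

\subsection{One-sided rules}
\textsc{Atom1} collects the generic axioms \textsc{Skip}, \textsc{Apply1} and \textsc{Init1} of \cite{LU}, where $\pre(c,B)$ is written out. It adds the case $\pre(\abort,B)=\id\otimes B_\bot$. \textsc{If1} is also from \cite{LU}.

\textsc{While1} is new. A run that stays in the loop forever finally receives the value $B_\bot$. The invariant $J$ may promise more than this, but only by the amount $R_0$. The ranking premises ensure that this excess disappears as the loop goes on. With all $R_n=0$, the rule is plain coinduction. For a terminating loop, $R_0$ can be any positive multiple of the identity.

\subsection{Duality rules}
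The rules of \cite{LU} are incomplete already for one qubit. Let $\Xall=\{\yy\}$, let $c=(\yy\leftarrow\ket+;\ \mathbf{measure}\ \yy)$, and let $B=\proj{\ket{00}}+\proj{\ket{11}}$. The total judgment $\jd\id ccB$ is valid. However, each loop-free rule for total correctness in \cite[Figure~1]{LU} preserves the inequality $A\le(\den c^*\otimes\den d^*)(B)$, which here allows only $A\le\frac12\id$.

\textsc{Dual} closes this gap. In the example, $B\le_KY$ gives $\bra bY_1\ket b+\bra bY_2\ket b\ge1$ for $b=0,1$. Averaging over $b$ shows that $Y$ has value at least $1$ on the outputs, and the basic rules can derive this (Lemma~\ref{lem:pre}).

\textsc{Dual} is sound only when $K$ is closed. \textsc{Witness} therefore restricts the couplings to a closed subset of $K$. Its side condition is that for every normalized $\rho\in K$ there is a nonempty closed convex set $\W\subseteq K$ of normalized states such that
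\begin{equation}\label{eq:wit}
\tr A\rho\le\tr A_Y\rho+\sup_{\sigma\in\W}\tr(B-Y)\sigma\qquad\text{for all split }Y.
\end{equation}
For $K=\Sep$, a typical witness $\W$ consists of all normalized separable states on a product of two finite-dimensional subspaces. In the completeness proof, $\W$ is a single coupling, so in general finding the witness amounts to finding the coupling. Section~\ref{sec:hard} shows that some existential choice of this kind is unavoidable. It can be avoided at the price of an arbitrarily small error: by Lemma~\ref{lem:eps}, \textsc{Dual} becomes sound for $\Sep$ if its conclusion is weakened to $B+\varepsilon\cdot\id$.

\section{Soundness of the rules}\label{sec:sound}

Fix $K$ and an input $\rho\in K$. By scaling, we may assume that $\rho$ is normalized.

\subsection{Structural rules}
For \textsc{Seq}, use the coupling from the first premise as the input of the second. For \textsc{Sym}, swap the input and the coupling. For \textsc{Conseq}, note that both the input and the coupling lie in $K$.

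\subsection{One-sided rules}

\begin{proof}[Proof of \textsc{Atom1}]
The state $\sigma=(\hat c\otimes\id)(\rho)$ lies in $K$, couples the outputs, and satisfies $\tr B\sigma=\tr\pre(c,B)\rho$.
\end{proof}

\begin{proof}[Proof of \textsc{If1}]
Apply premise $t$ to $\dn t\rho\in K$, and let $\sigma_t$ be the resulting coupling. Put $\sigma=\sum_t\sigma_t$. Its left marginal is correct by \eqref{eq:unfold}. Its right marginal is correct because $\sum_t\tr_1\dn t\rho=\tr_1\rho$. Finally, $\sum_t\tr A_t\dn t\rho\le\tr B\sigma$.
\end{proof}

\begin{proof}[Proof of \textsc{While1}]
Let $\rho_0=\rho$. Let $\rho_{n+1}\in K$ be the coupling that the first premise gives on input $\dn\true\rho_n$. Put $\eta_n=\dn\false\rho_n+\dn\bot\rho_n$. Then
\[
\tr J\rho_n=\tr A\dn\true\rho_n+\tr B\eta_n\le\tr J\rho_{n+1}+\tr B\eta_n ,
\]
and therefore
\begin{equation}\label{eq:tele}
\tr J\rho\le\sum_{k<n}\tr B\eta_k+\tr J\rho_n .
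\end{equation}
The right marginals $\beta_n=\tr_1\rho_n$ satisfy $\beta_n=\beta_{n+1}+\tr_1\eta_n$. So they decrease to a state $\beta$, and $\beta_0=\beta+\sum_n\tr_1\eta_n$. Define
\[
\sigma=\sum_n\eta_n+P_\bot\otimes\beta\ \in K .
\]
The right marginal of $\sigma$ is $\beta_0$, as required. The block of $\tr_2\rho_n$ on $H$ is $\alpha_n=(\den c\dn\true)^n\alpha_0$. Hence the left marginal of $\sigma$ has block $\sum_n\dn\false\alpha_n=\den{\while c}(\alpha_0)$ on $H$. It is block diagonal and has trace $\tr\rho$, so it is the output of the loop.

Apply the $n$-th ranking premise to $\alpha\otimes P_\bot$, for a state $\alpha$ on $H$. This gives $\tr R_n\,\den c\dn\true\alpha\le\tr R_{n+1}\alpha$. By iteration, $\tr R_0\alpha_n\le\tr R_n\alpha_0$. The bound on $J$ now yields
\[
\tr J\rho_n\le\tr B_\bot\beta_n+\tr R_n\alpha_0\ \longrightarrow\ \tr B(P_\bot\otimes\beta).
\]
Letting $n\to\infty$ in \eqref{eq:tele} gives $\tr J\rho\le\tr B\sigma$.
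\end{proof}

\subsection{Duality rules}
Let $\rho_1,\rho_2$ be the outputs on $\rho$. If $Y$ is split and $\jd{A'}cdY$ is valid, then $\tr A'\rho\le Y(\rho_1,\rho_2)$.

\begin{proof}[Proof of \textsc{Witness}]
The premises and \eqref{eq:wit} give \eqref{eq:dual} with $a=\tr A\rho$. Lemma~\ref{lem:dual} provides a suitable coupling in $\W\subseteq K$.
\end{proof}

\begin{proof}[Proof of \textsc{Dual} for closed $K$]
Let $\W$ be the set of all normalized elements of $K$. For split $Y$, put $r=\sup_{\sigma\in\W}\tr(B-Y)\sigma$. Then $Y+r\cdot\id$ is split and $B\le_KY+r\cdot\id$. The corresponding premise gives $\tr A\rho\le Y(\rho_1,\rho_2)+r$, which is \eqref{eq:dual}.
\end{proof}

\section{Completeness of the rules}\label{sec:complete}

\begin{lemma}\label{lem:pre}
For all $c,d,B$, the basic rules derive $\jd{(\hat c^*\otimes\hat d^*)(B)}cdB$.
\end{lemma}
\begin{proof}
By \textsc{Sym} and \textsc{Seq}, it suffices to derive $\jd{\pre(c,B)}c\SKIP B$. We use induction on $c$, for all $B$ at once. Atomic programs are covered by \textsc{Atom1}. Sequences and conditionals follow from \eqref{eq:unfold} by \textsc{Seq} and \textsc{If1}.

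Let $w=\while c$. Put $J=\pre(w,B)$ and $A=\pre(c,J)$. By \eqref{eq:unfold}, $J$ has the form required in \textsc{While1}. The first premise of that rule holds by induction. Define bounded positive operators $R_n$ on $H$ by
\[
\tr R_n\alpha=2\|B\|\sum_{k\ge n}\tr\dn\false(\den c\dn\true)^k\alpha .
\]
These are the tails of a convergent series, so $R_n\to0$. Moreover $R_{n+1}=\dns\true\den c^*(R_n)$, and $R_n$ vanishes on $\ket\bot$. Hence
\[
\pre(\ifte c\abort,\ -R_n\otimes\id)=-R_{n+1}\otimes\id .
\]
So the ranking premises follow from the induction hypothesis for $c$, \textsc{Atom1} and \textsc{If1}.

It remains to bound $J$. Let $\rho$ be any state. Let $\rho'$ be the result of applying $\den w\otimes\id$ to the part of $\rho$ whose left memory lies in $H$. Then
\[
(\hat w\otimes\id)(\rho)=\rho'+P_\bot\otimes(\tr_1\rho-\tr_1\rho').
\]
Consequently,
\[
\tr J\rho=\tr(\id\otimes B_\bot)\rho+\tr(B-\id\otimes B_\bot)\rho'\le\tr(\id\otimes B_\bot)\rho+2\|B\|\tr\rho'.
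\]
The last term equals $\tr(R_0\otimes\id)\rho$. All operators involved are block diagonal, so this proves $J\le\id\otimes B_\bot+R_0\otimes\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Soundness was shown in Section~\ref{sec:sound}. Let $\jd AcdB$ be $K$-valid. For split $Y$, put $A_Y=(\hat c^*\otimes\hat d^*)(Y)$. Lemma~\ref{lem:pre} derives $\jd{A_Y}cdY$.

Take a normalized $\rho\in K$, and let $\sigma\in K$ be a coupling as in Definition~\ref{def}. Both $\sigma$ and $(\hat c\otimes\hat d)(\rho)$ couple the outputs, so $\tr A_Y\rho=\tr Y\sigma$. Thus
\[
\tr A\rho\le\tr B\sigma=\tr A_Y\rho+\tr(B-Y)\sigma .
\]
This is \eqref{eq:wit} with $\W=\{\sigma\}$, so \textsc{Witness} applies. The same inequality shows that $A\le_KA_Y$ whenever $B\le_KY$. So \textsc{Conseq} gives all premises of \textsc{Dual}.
\end{proof}

An \emph{extended expectation} is a function $B(\rho)=\inf_n\tr B_n\rho\in[-\infty,\infty)$ for a decreasing sequence of expectations $B_n$. An example is $-Q$, where $Q$ is a block diagonal observable that is bounded below and may be unbounded or take the value $+\infty$. Validity and $\le_K$ are defined as before.

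\begin{corollary}\label{cor:unbounded}
Let $K$ be closed, and allow extended expectations in \textsc{Conseq} and as $A,B$ in \textsc{Dual}. Then the basic rules and \textsc{Dual} derive exactly the $K$-valid judgments between extended expectations.
\end{corollary}
\begin{proof}
The completeness proof and the soundness of \textsc{Conseq} are unchanged. For \textsc{Dual}, fix a normalized $\rho\in K$. If $A(\rho)=-\infty$, the product coupling works. Otherwise, note that $B_n\le_KY$ implies $B\le_KY$. So the proof in Section~\ref{sec:sound} gives output couplings $\sigma_n\in K$ with $A(\rho)\le\tr B_n\sigma_n$. By Lemma~\ref{lem:compact}, a subsequence converges to some $\sigma\in K$. For $n\ge m$ we have $A(\rho)\le\tr B_m\sigma_n$. Hence $A(\rho)\le\tr B_m\sigma$ for all $m$.
\end{proof}

\section{Necessity of witnesses}\label{sec:hard}

In this section, judgments are total, and $\Xall$ consists of two variables $\xx,\zz$ of type $\mathbb Z$. The operators $0\le B\le\id$ on $H\otimes H$ form a Polish space in the strong operator topology.

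A set is $\PiTwo$ if it is defined by a formula $\forall p\,\exists q\,\Phi$, where $p,q$ range over Polish spaces and $\Phi$ is Borel. It is $\SigTwo$ if its complement is $\PiTwo$. It is $\PiTwo$-\emph{complete} if it is $\PiTwo$ and every $\PiTwo$ subset of Cantor space is a continuous preimage of it. A $\PiTwo$-complete set is not $\SigTwo$ \cite[\S37]{kechris}.

\begin{theorem}\label{thm:hard}
There are loop-free programs $c,d$ and a projector $A$ such that
\[
V=\{B:\ 0\le B\le\id,\ \jd AcdB\text{ is }\Sep\text{-valid}\}
\]
is $\PiTwo$-complete. Moreover, there is a projector $B\notin V$ for which $\jd AcdB$ is $\CSep$-valid.
\end{theorem}

It suffices to check validity on pure product inputs in $H\otimes H$, since couplings can be added and $A$ vanishes on the other blocks. So $B\in V$ says that for all such inputs there is a sequence of product vectors satisfying Borel conditions. Hence $V$ is $\PiTwo$.

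For hardness, we encode a tree. Each node must supply its share of the coupling. It can do so from its own reserve or by borrowing from a child's reserve. The root has no reserve, and a node that lends must borrow in turn.

\paragraph{Trees.}
A \emph{node} is a finite sequence over $\{0,1\}\times\mathbb N$. A node $v$ other than the root $\emptyset$ has length $|v|$ and last letter $(b_v,n_v)$, and it is a \emph{child} of the node obtained by deleting that letter. A \emph{tree} is a nonempty prefix-closed set of nodes. Call a tree \emph{full} if for every $\xi\in\{0,1\}^{\mathbb N}$ it has an infinite branch whose nodes $v\neq\emptyset$ satisfy $b_v=\xi_{|v|}$.

Every $\PiTwo$ subset of Cantor space has the form
\[
\{\zeta:\ \forall\xi\in\{0,1\}^{\mathbb N}\ \exists\nu\in\mathbb N^{\mathbb N}\ (\zeta,\xi,\nu)\in F\}
\]
with $F$ closed. Represent $F$ by a tree and take its section at $\zeta$. This reduces the set continuously to the full trees. We will construct a continuous map $T\mapsto B_T$ such that $B_T\in V$ iff $T$ is full.

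\paragraph{The precondition.}
Relabel the basis of $\ell^2[\xx]$ as $\ket*$ and $\ket{k,b}$, for $k\ge1$ and $b\in\{0,1\}$. Put $\pi_k=2^{-k-1}$ and
\[
\psi_\xi=2^{-1/2}\ket*+\sum_{k\ge1}\sqrt{\pi_k}\,\ket{k,\xi_k}.
\]
Let $A$ project onto the closed span of the vectors $\psi_\xi\otimes\psi_\xi$, with both copies of $\zz$ in state $\ket0$.

The only product vectors in this span are the multiples of the $\psi_\xi\otimes\psi_\xi$. Indeed, such a vector is symmetric, so it has the form $\psi\otimes\psi$. From the spanning vectors it inherits, for all $k$,
\[
\ip{k,0}\psi+\ip{k,1}\psi=2^{-k/2}\ip*\psi,\qquad \ip{k,0}\psi\ip{k,1}\psi=0 .
\]
These equations make $\psi$ a multiple of some $\psi_\xi$.

\paragraph{The programs.}
For the left output, relabel the basis of $\ell^2[\xx]$ as $e_{u,j}$ (for nodes $u$ and $j\in\mathbb Z$) and $s_{v,+},s_{v,-},s_{v,0}$ (for $v\ne\emptyset$). For the right output, relabel it as $q_{u,0},q_{u,1}$ (for nodes $u$) and $q_*$. Put
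\[
D_v=\spn\{s_{v,+},s_{v,-},s_{v,0}\},\qquad D_\emptyset=0,\qquad Q_u=\spn\{q_{u,0},q_{u,1}\}.
\]
Let $P_u$ be the projector onto $Q_u$. Choose $\varepsilon_u>0$ with $\frac53\sum_u\varepsilon_u+\sum_{v\ne\emptyset}\varepsilon_v=1$.

Let $p_v$ be the probability of the outcome $(|v|,b_v)$ when the left input $\xx$ is measured in the input basis. The programs $c$ and $d$ leave $\zz$ in $\ket0$, and they leave $\xx$ in the normalized states
\begin{align*}
\rho_1&=\sum_{u,j}\varepsilon_u4^{-|j|}\proj{e_{u,j}}
+\sum_{v\ne\emptyset}\varepsilon_v\Bigl(\tfrac{p_v}2\proj{s_{v,+}}+\tfrac{p_v}2\proj{s_{v,-}}+(1-p_v)\proj{s_{v,0}}\Bigr),\\
\rho_2&=\sum_u\tfrac{\varepsilon_u}2P_u+\Bigl(1-\sum_u\varepsilon_u\Bigr)\proj{q_*},
\end{align*}
respectively. Both maps are measure-and-prepare channels on $\xx$. By Stinespring's theorem, each is implemented by a program $\zz\leftarrow\ket0;\ \mathbf{apply}\ U\ \mathbf{to}\ \xx\zz;\ \zz\leftarrow\ket0$. (Use only the even values of $\zz$ for the dilation, so that it extends to an isometry $U$.) From now on we ignore $\zz$. On input $\psi_\xi$, we have $p_v=\pi_{|v|}$ if $b_v=\xi_{|v|}$, and $p_v=0$ otherwise.

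\paragraph{The postcondition.}
For a child $v$ of $u$ and $\omega\in\mathbb C$ with $|\omega|=1$, put $\gamma_v=\sqrt{\pi_{|v|}\varepsilon_v/(2\varepsilon_u)}$ and
\begin{align*}
\varphi_{v,\omega}&=\sum_{|j|\le n_v}2^{-|j|}\omega^je_{u,j}+\gamma_v\bigl(\omega^{n_v+1}s_{v,+}+\omega^{-n_v-1}s_{v,-}\bigr),\\
\chi_{u,\omega}&=(q_{u,0}+\omega q_{u,1})/\sqrt2 .
\end{align*}
For $u\notin T$, let $Z_u=D_u\otimes Q_u$. For $u\in T$, let $Z_u$ be the closed span of $D_u\otimes Q_u$ and all $\varphi_{v,\omega}\otimes\chi_{u,\omega}$ with $v$ a child of $u$. Let $B_T$ project onto the orthogonal sum
\[
Z=(\ell^2[\xx]\otimes q_*)\oplus\bigoplus_uZ_u .
\]
Each $Z_u$ lies in $\ell^2[\xx]\otimes Q_u$ and depends only on whether $u\in T$. So $T\mapsto B_T$ is strongly continuous.

\begin{lemma}\label{lem:gadget}
Let $\varphi\otimes\chi\in Z_u$ be nonzero. Suppose that $\proj\varphi\le\rho_1$, and that $\varphi\perp D_v$ for all children $v$ of $u$. Then $\varphi\in D_u$.
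\end{lemma}
\begin{proof}
We may assume $u\in T$. For an arbitrary product vector $\varphi\otimes\chi$, put $\chi_i=\ip{q_{u,i}}\chi$ and $a_j=2^{|j|}\ip{e_{u,j}}\varphi$. For $j\ne0$ put
\[
\tilde a_j=a_j+\sum_v\gamma_v^{-1}\ip{s_{v,\operatorname{sgn}j}}\varphi ,
\]
where $v$ ranges over the at most two children of $u$ with $n_v+1=|j|$. The equations
\[
\chi_0\tilde a_{j+1}=\chi_1a_j\quad(j\ge0),\qquad\chi_1\tilde a_{j-1}=\chi_0a_j\quad(j\le0)
\]
are continuous linear conditions on $\varphi\otimes\chi$. They hold on $D_u\otimes Q_u$, where $a=\tilde a=0$. They also hold for $\varphi_{v,\omega}\otimes\chi_{u,\omega}$. There $a_j=\omega^j$ for $|j|\le n_v$, $\tilde a_j=\omega^j$ for $|j|\le n_v+1$, and all other entries vanish. So the equations hold on $Z_u$.

For the vector in the lemma, $\tilde a_j=a_j$. Hence $\chi_0a_{j+1}=\chi_1a_j$ for all $j\in\mathbb Z$, where $(\chi_0,\chi_1)\ne0$. Now test $\proj\varphi\le\rho_1$ on the vector $\sum_{|j|\le N}2^{|j|}a_je_{u,j}$. With $t=\sum_{|j|\le N}|a_j|^2$, this gives $t^2\le\varepsilon_ut$. So $a$ is square summable. If $\chi_0\chi_1=0$, then $a=0$ directly. Otherwise $a$ is a two-sided geometric sequence, and again $a=0$. By the definition of $Z_u$, the vector $\varphi$ then has components only in $D_u$.
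\end{proof}

\paragraph{Validity implies fullness.}
Let $B_T\in V$ and fix $\xi$. On input $\psi_\xi\otimes\psi_\xi$ we obtain a coupling $\sum_i\proj{\varphi_i\otimes\chi_i}$ of $\rho_1,\rho_2$ with $\|\chi_i\|=1$ and all $\varphi_i\otimes\chi_i\in Z$. Then $\proj{\varphi_i}\le\rho_1$ and $\varphi_i\otimes P_u\chi_i\in Z_u$. The operators
\[
\tau_u=\sum_i\|P_u\chi_i\|^2\,\proj{\varphi_i}
\]
satisfy $\tr\tau_u=\varepsilon_u$ and $\sum_u\tau_u\le\rho_1$. Say that $u$ \emph{borrows} from its child $v$ if $\tau_u$ has positive weight on $D_v$. By Lemma~\ref{lem:gadget}, if $u$ borrows from no child, then $\tau_u$ is supported in $D_u$. Since $D_\emptyset=0$, the root borrows.

Suppose that $u$ borrows from $v$. By the definition of $Z_u$, we have $u\in T$, and the borrowed weight lies on $s_{v,+},s_{v,-}$. So $p_v>0$, which means $b_v=\xi_{|v|}$. The total weight of $\rho_1$ on $D_v$ is $\varepsilon_v=\tr\tau_v$, and $\tau_u$ takes a positive part of it. Hence $\tau_v$ is not supported in $D_v$, and $v$ borrows too. This produces an infinite branch of $T$ along $\xi$.

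\paragraph{Fullness implies validity.}
Suppose we have states $\sigma_u\in\Sep$ with $\tr_1\sigma_u=\varepsilon_uP_u/2$ and $\tau:=\sum_u\tr_2\sigma_u\le\rho_1$. Then
\[
\sigma=\sum_u\sigma_u+(\rho_1-\tau)\otimes\proj{q_*}
\]
lies in $\Sep$ and couples $\rho_1,\rho_2$. We use two choices for $\sigma_u$.
\begin{itemize}
\item The \emph{default}, for $u\ne\emptyset$, is the block of $\rho_1$ on $D_u$, tensored with $P_u/2$. It is supported in $Z_u$.
\item For $u\in T$ and a child $v$, let $\sigma_u^v$ be $\varepsilon_u$ times the average of $\proj{\varphi_{v,\omega}\otimes\chi_{u,\omega}}/\|\varphi_{v,\omega}\|^2$ over the $(2n_v+3)$-th roots of unity $\omega$. It is supported in $Z_u$, and averaging makes both marginals diagonal. The right marginal is $\varepsilon_uP_u/2$. Since $\|\varphi_{v,\omega}\|\ge1$, the left marginal is at most
\[
\sum_{|j|\le n_v}\varepsilon_u4^{-|j|}\proj{e_{u,j}}+\tfrac12\pi_{|v|}\varepsilon_v\bigl(\proj{s_{v,+}}+\proj{s_{v,-}}\bigr).
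\]
\end{itemize}

Let $T$ be full. On input $\psi_\xi\otimes\psi_\xi$, take a branch along $\xi$. At a node $u$ on the branch with successor $v$, use $\sigma_u^v$. Elsewhere use the default. Each non-root node $v$ on the branch has $p_v=\pi_{|v|}$, and only its parent uses $D_v$. So $\tau\le\rho_1$, and $\tr B_T\sigma=1$.

Every other pure product input has value less than $1$ under $A$. For such an input, use the default at all non-root nodes. At the root, use $\sigma_\emptyset^v$ for the child $v=(0,n)$, but delete the two $s$-components from $\varphi_{v,\omega}$ before normalizing. Then $\tau\le\rho_1$. The modified unit vectors are within $\sqrt2\gamma_v$ of $Z$, so $\tr B_T\sigma\ge1-2\gamma_v^2$. As $n\to\infty$ we have $\varepsilon_v\to0$, hence $\gamma_v\to0$. So a large $n$ gives the required coupling, and $B_T\in V$.

The last construction works for every tree and every input. By Lemma~\ref{lem:eps}, $\jd Acd{B_T}$ is therefore always $\CSep$-valid. The tree $T=\{\emptyset\}$ is not full, which gives the second claim of Theorem~\ref{thm:hard}.\qed

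\paragraph{Consequences.}
Call a proof system \emph{countably branching} if it has the following properties. Its formulas form a standard Borel space, into which the judgments $\jd AcdB$ map in a Borel way as $B$ varies. Each rule instance has at most countably many premises. The set of rule instances is Borel. This includes the system of \cite{LU} and its extensions by finitely many rules of the same kind.

\begin{corollary}
No countably branching system is sound and complete for $\Sep$-validity. No condition of the form ``for all parameters $p$ in a Polish space, a Borel property of $(B,p)$ holds'' defines $V$. The rule \textsc{Dual} is unsound for $\Sep$.
\end{corollary}
\begin{proof}
A formula is derivable iff there is a countable tree, labeled by formulas, that follows the rules and has no infinite path. This condition is $\SigTwo$. So is a purely universal condition. But $V$ is not $\SigTwo$.

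For the last claim, take the judgment of Theorem~\ref{thm:hard} that is valid for $\CSep$ only. The orders $\le_\Sep$ and $\le_{\CSep}$ coincide. So the proof of Theorem~\ref{thm:complete} derives all premises of \textsc{Dual} by basic rules, and these are sound for $\Sep$.
\end{proof}

The proof also shows that $T$ is full iff every separable input supported in the range of $A$ has a separable output coupling supported in $Z$. So the same obstruction applies to qRHL with subspaces as predicates, in the form recalled in \cite[Section~4]{LU}.

\section{Example: Failure of the frame rule}\label{sec:frame}

Let $\mathbf F$ be a set of variables, and suppose that $\Xall$ contains two further qubits $\xx,\yy$. Let $C$ be a positive operator on $\mathbf F_1\mathbf F_2$. The \emph{frame rule for $C$} infers the total judgment $\jd{A\otimes C}cd{B\otimes C}$ from the total judgment $\jd AcdB$, provided that $c,d,A,B$ do not involve $\mathbf F$.

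\begin{theorem}\label{thm:frame}
For each class $K$, the frame rule for $C$ is sound iff $C$ is a multiple of the identity.
\end{theorem}

\begin{proof}
If $C=\lambda\cdot\id$, the rule only multiplies an inequality by $\lambda\ge0$.

Let $C$ be any other operator. Values on product vectors determine an operator, so $(e\otimes h)^*C(e\otimes h)$ is not constant on pairs of unit vectors. Hence it is nonconstant in one argument for some fixed value of the other. By \textsc{Sym}, we may assume that there are unit vectors $e_0,e_1,h$ with
\[
\kappa_0>\kappa_1,\qquad\text{where }\kappa_b=(e_b\otimes h)^*C(e_b\otimes h).
\]
Let $U$ apply the Hadamard gate to $\yy$ if $\xx=0$, and act trivially if $\xx=1$. Define
\begin{align*}
c&=\yy\leftarrow\ket0;\ \mathbf{apply}\ U\ \mathbf{to}\ \xx\yy;\ \mathbf{measure}\ \yy,
& A&=\proj{\ket0}+\tfrac12\proj{\ket1}\ \text{ on }\xx_1,\\
d&=\yy\leftarrow\ket+;\ \mathbf{measure}\ \yy,
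& B&=\proj{\ket{00}}+\proj{\ket{11}}\ \text{ on }\yy_1\yy_2 .
\end{align*}

\emph{The premise holds.} Let $\rho$ be a normalized input on $H\otimes H$ in which $\xx_1=1$ has probability $q$. The outputs are $\frac{1+q}2\alpha_0+\frac{1-q}2\alpha_1$ and $\frac12\beta_0+\frac12\beta_1$, for normalized states $\alpha_b,\beta_b$ with $\yy=b$. The separable coupling
\[
\tfrac12\,\alpha_0\otimes\beta_0+\tfrac{1-q}2\,\alpha_1\otimes\beta_1+\tfrac q2\,\alpha_0\otimes\beta_1
\]
has value $1-q/2=\tr A\rho$ under $B$.

\emph{The conclusion fails.} Start with $\xx_1\mathbf F_1$ in $(\ket0e_0+\ket1e_1)/\sqrt2$, with $\mathbf F_2$ in $h$, and with all other variables in basis states. The value of $A\otimes C$ is $\kappa_0/2+\kappa_1/4$. Omitting the unchanged basis states, the left output is $\proj{v_0\ket0}+\proj{v_1\ket1}$, where
\[
v_0=\tfrac12\ket0e_0+\tfrac1{\sqrt2}\ket1e_1,\qquad v_1=\tfrac12\ket0e_0 .
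\]
The right output is the uniform mixture of $h\ket0$ and $h\ket1$.

Every coupling is supported in the tensor product of the two supports. That space has an orthonormal basis indexed by the values of $\yy_1\yy_2$. The compression of $B\otimes C$ to it is diagonal, with entry $(\kappa_0+2\kappa_1)/3$ at $00$, entry $\kappa_0$ at $11$, and zero otherwise. The right marginal limits the weight of $00$ to $\frac12$. The left marginal limits the weight of $11$ to $\frac14$. So every coupling has value at most
\[
\frac{\kappa_0+2\kappa_1}6+\frac{\kappa_0}4=\frac{\kappa_0}2+\frac{\kappa_1}4-\frac{\kappa_0-\kappa_1}{12}<\frac{\kappa_0}2+\frac{\kappa_1}4.\qedhere
\]
\end{proof}

Both programs terminate, so the example also refutes the frame rule for partial and semipartial correctness.

\appendix
\section{Comparison with Barthe et al.}\label{app}

\begin{itemize}
\item \textbf{Couplings.} The logics of \cite{qotl,inf} use $K=\All$. They treat assertions as costs, which corresponds to negating our expectations. They prove no completeness result for separable couplings. By Theorem~\ref{thm:hard}, their form of duality rule cannot give one for the semantics of \cite{LU} in infinite dimension.
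\item \textbf{Termination.} Both completeness theorems assume termination. For other programs, \cite{qotl} introduces partial couplings, which are the blocks on $H\otimes H$ of our couplings, and proves only soundness. Theorem~\ref{thm:complete} with $K=\All$ supplies completeness. Here we use that, once $\ket\bot$ is included, duality applies to all programs, and that \textsc{While1} handles postconditions with an arbitrary value at $\ket\bot$.
\item \textbf{Assertions and dimension.} Corollary~\ref{cor:unbounded} covers the unbounded assertions of \cite{inf} for the language of Section~\ref{sec:prelim}, without assuming termination or countable dimension. We do not treat their classical-quantum language. For $\Sep$ in infinite dimension, we treat only bounded expectations, as in \cite{LU}.
\item \textbf{Framing.} The frame rule of \cite{rqpd} assumes that the frame is not entangled with the program variables. Our counterexample entangles $\xx_1$ with $\mathbf F_1$, and shows that such an assumption is needed for every non-scalar frame.
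\end{itemize}

\end{document}
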